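# Order in random anisotropy and random field Heisenberg models: the global renormalization group flow and exact bounds in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlations in random anisotropy and random field magnets are studied without assuming that a fixed point governs them. In $4-\epsilon$ dimensions a Lyapunov function controls the whole one-loop functional renormalization group flow. Weak random anisotropy of arbitrary shape, containing the second-rank harmonic, gives quasi-long range order in the Heisenberg model with $\epsilon/2\le\eta\le10\epsilon/11$. For any isotropic order parameter space, with Ricci curvature $\rho$ and lowest Laplace eigenvalue $\lambda$, such order occurs if $\lambda\ge4\rho$, and the flow runs away if $\lambda\le2\rho$. For the lattice $O(N)$ models we prove nonperturbative bounds, valid at any temperature and disorder strength. The block-averaged correlation function of the order parameter coupled to the disorder decays at least as $1/L$ in three dimensions, and at least as $L^{-2+\delta}$ for every $\delta>0$ in two. A weak conjugate field $h$ induces at most $h^{1/3}$ and $h^{1-\delta}$, respectively.

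---

Below four dimensions, a continuous symmetry gives an ordered medium little protection against impurities that select a local orientation [1]. Amorphous magnets are the standard example [2]. The order parameter coupled to the impurities vanishes on large scales, but its correlations may still decay as a power of the distance. This quasi-long range order (QLRO) is expected in the random field XY model, which describes pinned vortex lattices [3].

Feldman [4] found QLRO in a non-abelian system, the random anisotropy (RA) Heisenberg model in $D=4-\epsilon$. He located a fixed point of Fisher's functional renormalization group (RG) equation [5] numerically, obtained the exponent $\eta=0.62\epsilon$, and tested linear stability on a truncated equation. He also argued that the random field (RF) model has no such fixed point, although the borderline case of $N=3$ components was set aside in the longer account [6]. Later numerical solutions place the limits of QLRO at $N_c\approx9.44$ (RA) and $N_c\approx2.83$ (RF), and the two-loop equations are known [7,8]. For the Heisenberg model these studies describe fixed points and their neighborhoods. They do not establish that a given weak disorder stays at weak coupling on all scales, and they have no small parameter in three dimensions.

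Exact results are scarce. Aizenman and Wehr [9] proved that the order parameter coupled to the disorder vanishes for $D\le4$. The best rates known to us are those of Dario, Harel and Peled [10] for the RF model. With a nonrandom boundary condition they bound the disorder average of the block magnetization by $L^{-(4-D)/2}$. That average vanishes by symmetry in a periodic sample, so it does not control the correlation function. For the modulus of the block magnetization they obtain a smaller power, $L^{-1/10}$ in three dimensions, uniformly in the boundary condition.

In this letter we first extend the result of Ref. [4] from one fixed point to the entire weak-disorder flow, and from spheres to general order parameter spaces. This part is analytical and has one-loop accuracy. We then drop the $\epsilon$-expansion and prove rigorously that correlations of the lattice models decay at least with the Imry-Ma exponent $4-D$, with an arbitrarily small loss in $D=2$.

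The models have unit spins $\mathbf n_x$ with $N\ge2$ components and the Hamiltonian

$$H=-J\sum_{\langle xy\rangle}\mathbf n_x\cdot\mathbf n_y-A\sum_x\tau_x\cdot Y(\mathbf n_x).\tag{1}$$

In the RF case $Y=\mathbf n$ and $\tau_x$ is a vector. In the RA case $Y=\mathbf n\otimes\mathbf n-\mathbb 1/N$ and $\tau_x$ is an $N\times N$ matrix. All entries of $\tau$ are independent standard normal variables, and $J,A>0$. Brackets denote the thermal average at temperature $T$, and $\mathbb E$ the disorder average. The positive constants $C,c$ may change from line to line.

A heuristic estimate shows what to expect. Let the average of $Y$ over a block of side $L$ have magnitude $\mu$. Turning the block changes the disorder energy by about $A\mu L^{D/2}$ and costs at most about $JL^{D-2}$ in exchange energy. If the first energy dominates, the blocks orient independently, and $\mu$ falls as $L^{-D/2}$ on further coarse graining. Hence $\mu$ should never greatly exceed $(L_c/L)^{(4-D)/2}$, where

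$$L_c=\max\{1,(J/A)^{2/(4-D)}\}\tag{2}$$

is the Larkin length. QLRO requires in addition that the renormalized exchange keep up with the disorder on every scale. We begin with this second question.

Let the order parameter $n$ lie in a compact connected homogeneous space $\mathcal M$ of dimension $m$, whose isotropy group acts irreducibly on the tangent space. Every invariant symmetric 2-tensor is then proportional to the metric. In particular, the Ricci tensor is $\rho\delta_{ij}$ with $\rho\ge0$. The replica Hamiltonian is

$$H_R=\int d^Dx\Big[\sum_a\frac{|\partial n_a|^2}{2T}-\sum_{ab}\frac{R(n_a,n_b)}{2T^2}\Big].\tag{3}$$

Here $R(n,n')$ is the invariant covariance of the random potential, and is twice the function used in Ref. [4]. At $n=n'$ we have $\nabla_i\nabla'_jR=\sigma\delta_{ij}$, which defines the disorder strength $\sigma$. The RF model has $\mathcal M=S^{N-1}$. In the RA model $R$ is even, so its flow is that of $\mathcal M=RP^{N-1}$.

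Expand each replica in normal coordinates about a slow field, put $l=\ln L$, and absorb $1/8\pi^2$ into $R$. The fast modes have the quadratic form $q^2-B/T$, with

$$B_{ab}=\delta_{ab}\sum_c\nabla\nabla R(n_a,n_c)+\nabla\nabla'R(n_a,n_b).$$

Integrating out a momentum shell adds $\frac12{\rm Tr}B^2\,dl$ to $\sum_{ab}R$. Its three-replica part is irrelevant. At $T=0$ the fast modes of one replica have covariance $\sigma\delta_{ij}dl$, so the usual curvature term [11] gives $d\ln T/dl=2-D+\rho\sigma$. Therefore

$$\partial_lR=(\epsilon+2\rho\sigma)R+\frac\sigma2(\Delta+\Delta')R+\frac12|\nabla\nabla'R|^2,\tag{4}$$

where $\Delta$ is the Laplacian of $\mathcal M$. On a sphere this is the equation of Refs. [4,5]. An observable $f(n)$ acquires the correction $\frac12\sigma\Delta f\,dl$. If $\Delta f=-\Lambda f$, its correlation function at distance $L$ is thus proportional to

$$L^{-\Lambda\bar\sigma},\qquad\bar\sigma=\frac1l\int_0^l\sigma\,dl'.\tag{5}$$

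For the magnetization $\Lambda=N-1$.

We consider physical solutions of Eq. (4), meaning that $R$ is twice continuously differentiable in $n,n'$ and positive semidefinite, as a covariance must be. This allows the usual nonanalytic term $|\phi|^3$, where $\phi$ is the distance from $n$ to $n'$. We take the existence of such a solution as part of the RG framework.

Expand $R=\sum R_{ij}e_i(n)e_j(n')$ in orthonormal eigenfunctions of $-\Delta$, with eigenvalues $\lambda_i$ and the volume normalized to one. Let $\lambda$ be the lowest nonzero eigenvalue, $\nu$ its multiplicity, and $\lambda'>\lambda$ the next eigenvalue. Define

$$V=R(n,n)-\iint R=\sum_{\lambda_i>0}R_{ii},\qquad V_1=\sum_{\lambda_i=\lambda}R_{ii}.$$

Since $R_{ii}\ge0$ and $\sum\lambda_iR_{ii}=m\sigma$,

$$0\le V_1\le V\le U\equiv V_1+\frac{m\sigma-\lambda V_1}{\lambda'}\le\frac{m\sigma}\lambda.\tag{6}$$

Suppose that the bare disorder is weak, $\sigma(0)\le\epsilon$, and contains the lowest harmonic, $V_1(0)>0$. Its shape is otherwise arbitrary. Our first result is

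$$\lambda\ge4\rho:\qquad\sigma(l)\le C\epsilon\ \text{ for all }l,\qquad\liminf_{l\to\infty}\bar\sigma\ge\frac\epsilon{\lambda-2\rho};\tag{7}$$

$$\lambda\le2\rho:\qquad\sigma(l)\ge\frac\lambda mV_1(0)\,e^{\epsilon l}.\tag{8}$$

The constant $C$ depends only on $\mathcal M$. In case (7) the coupling remains of order $\epsilon$ forever, and the correlation function (5) lies between two power laws. This is QLRO.

The kernel $|\nabla\nabla'R|^2$ is positive semidefinite, because it is half the covariance of the squared gradient of a Gaussian potential with covariance $R$. Projecting Eq. (4) on the lowest eigenspace therefore gives

$$\partial_lV_1\ge[\epsilon-(\lambda-2\rho)\sigma]V_1.\tag{9}$$

Together with Eq. (6), this proves Eq. (8). It also proves the second inequality in Eq. (7) once $V$ is known to be bounded.

To bound $V$, let $X_\alpha$ be the Killing fields of an orthonormal basis of symmetry generators. Scale them so that $\sum_\alpha X^i_\alpha X^j_\alpha=\delta^{ij}$; then $\sum X_\alpha^2=\Delta$. Invariance of $R$ gives $\sum(X_\alpha+X'_\alpha)^2R=0$, that is,

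$$(\Delta+\Delta')R=-2\,\Pi\cdot\nabla\nabla'R,\qquad\Pi=\sum_\alpha X_\alpha(n)\otimes X_\alpha(n').$$

The matrix $\Pi$ has operator norm at most one and is the identity at $n=n'$. The last two terms of Eq. (4) thus equal

$$\frac12|\nabla\nabla'R-\sigma\Pi|^2-\frac{\sigma^2}2|\Pi|^2\ \ge\ -\frac{m\sigma^2}2,\tag{10}$$

with equality at $n=n'$. Subtract the average of Eq. (4) from its value at $n=n'$. Using Eq. (6) and the Cauchy inequality, we get

$$\partial_lV=(\epsilon+2\rho\sigma)V-\frac{m\sigma^2}2-\frac12\sum_{ij}\lambda_i\lambda_jR_{ij}^2\ \le\ \epsilon U-\Phi,\tag{11}$$

$$\Phi=\Big(\frac{m\sigma^2}2-2\rho\sigma U\Big)+\frac{\lambda^2V_1^2}{2\nu}.$$

Let $\lambda\ge4\rho$. By Eq. (6) the bracket is nonnegative. For $\sigma>0$ it can vanish only at $V_1=m\sigma/\lambda$, where the last term is positive. Since $\Phi$ is a quadratic form in $(\sigma,V_1)$, it follows that $\Phi\ge c\sigma^2$ on the cone $0\le\lambda V_1\le m\sigma$. Hence

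$$\partial_lV\le C\epsilon^2-c\sigma^2.\tag{12}$$

Because $\sigma\ge\lambda V/m$, this gives $V\le C\epsilon$ for all $l$. Integrating Eq. (12) over any interval of length at most $1/\epsilon$ then yields $\int\sigma^2dl\le C\epsilon$, and so $\int\sigma\,dl\le C$.

It remains to exclude short bursts of $\sigma$. By Eq. (10), the function $S=R(n,n)-R(n,n')$ obeys $\partial_lS\le(\epsilon+2\rho\sigma)S$. At small distance $S=\sigma\phi^2/2+o(\phi^2)$. Thus, for $l'<l$,

$$\sigma(l)\le\sigma(l')\exp\int_{l'}^l(\epsilon+2\rho\sigma)\,dl''.$$

If $l\le1/\epsilon$, take $l'=0$. Otherwise take $l'\in[l-1/\epsilon,l]$ with $\sigma(l')\le C\epsilon$, which exists by the integral bound. This completes the derivation of Eq. (7).

For the RA Heisenberg model $m=2$, $\rho=1$, $\lambda=6$, $\lambda'=20$ and $\nu=5$. Then $U=(\sigma+7V_1)/10$, and

$$\Phi=\frac{4\sigma^2-7\sigma V_1+18V_1^2}5=\frac{11}5\sigma U+\frac{(\sigma-3V_1)(29\sigma-60V_1)}{50}.$$

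The form $\Phi$ is convex, and its last term is nonnegative for $V_1\le\sigma/3$. Average Eq. (11) over $[0,l]$, apply Jensen's inequality, and let $l\to\infty$. Every limit point of the averages satisfies $0\le\bar U(\epsilon-11\bar\sigma/5)$, with $\bar U>0$ by Eq. (7). Hence every limit point of the magnetization exponent $\eta=2\bar\sigma$ obeys

$$\frac\epsilon2\le\eta\le\frac{10\,\epsilon}{11}.\tag{13}$$

The numerical value $0.62\epsilon$ lies in this interval. The lower bound was obtained in Ref. [4] for fixed points. The upper bound is the one that guarantees an infinite correlation radius.

Other systems follow by inspection. Condition (7) holds for the RA model with $N\le4$, where $\lambda=2N$ and $\rho=N-2$. It holds for tetrahedral, cubic and icosahedral orientational order, $\mathcal M=SO(3)/\Gamma$, where $\rho=2$ and $\lambda=48,80,168$. It also holds for the whole family $SU(k)/Z_k$, where $\lambda=4\rho$. So QLRO is possible with arbitrarily many Goldstone modes. Condition (8) holds for all complex projective spaces, and for the RF model with $N\ge3$, where $\lambda=N-1$. There the flow leaves the region $\sigma=O(\epsilon)$. A finite correlation radius is the usual interpretation of such a runaway, but is not proved by it.

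We now return to the lattice model (1). From here on no expansion, replica or scaling assumption is used. Put

$$s=\tfrac12\ \ (D=3),\qquad\text{any fixed }s\in(0,1)\ \ (D=2),\qquad\mu_L=(L_c/L)^s.$$

Let $B$ now denote a cube whose side $L$ is a power of two, and let $Y_B$ be the average of $Y$ over $B$. Let $B^+$ be the set of sites at distance less than $L$ from $B$ in the maximum norm. We allow any finite system in which the terms involving spins of $B^+$ are those of Eq. (1). The other terms are arbitrary, provided they are independent of the disorder in $B^+$. Our second result is that, for all $T,J,A>0$ and $t\ge1$,

$${\rm Prob}\big(|\langle Y_B\rangle|>t\mu_L\big)\le C\exp(-t^c),\tag{14}$$

where $C$ and $c$ depend only on $D,N,s$. Since the bound is uniform in $T$, it survives the limit $T\to0$.

Set $\psi=n_1+in_2$ and $p=1$ in the RF case. Set $\psi=(n_1+in_2)^2/\sqrt2$ and $p=2$ in the RA case. Then $|\psi|\le1$, and a rotation by $\alpha$ in the $(1,2)$ plane multiplies $\psi$ by $e^{ip\alpha}$. The real and imaginary parts of $\psi$ are the components of $Y$ along two orthonormal directions. Such components, taken over all coordinate planes, determine $Y$ linearly. It therefore suffices to prove Eq. (14) for the block average $\psi_B$.

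The main step is to show that strongly pinned blocks add as if their phases were independent. Take $k$ cubes $b\subset B$ of side $\ell$, with corners on a grid of period $2\ell$. Define

$$G_b=A\ell^{D/2}\langle\psi_b\rangle,\qquad K=D\,6^DJ\ell^{D-2}.$$

We claim that for $g\ge48k^4K$ and $u\ge3$,

$${\rm Prob}\Big(\max_b|G_b|\le g,\ \ {\rm Re}\sum_bG_b\ge ug\sqrt k\Big)\le16\,e^{-(u-3)^2/8}.\tag{15}$$

The same proof applies with $-{\rm Re}$ or $\pm{\rm Im}$ in place of ${\rm Re}$.

Following Ref. [9], we introduce slow rotations. Let $\chi_b(x)=\max\{0,1-{\rm dist}(x,b)/\ell\}$, which equals one on $b$ and zero on the other cubes. For $\theta\in\mathbb R^k$, let $O_x$ be the rotation by $\alpha_x=p^{-1}\sum_b\theta_b\chi_b(x)$. Replace each exchange term by $-J(O_x\mathbf n_x)\cdot(O_y\mathbf n_y)$, and let $F=T\ln Z$ and $G_b(\theta,\tau)$ refer to this twisted system. The substitution $\mathbf n'_x=O_x\mathbf n_x$ turns it into the original system with rotated disorder, which has the same distribution. Hence, for every $\theta$,

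$$\big(e^{i\theta_b}G_b(\theta,\tau)\big)_b\ \text{ has the same law as }\ \big(G_b(0,\tau)\big)_b.\tag{16}$$

Let $\xi_b\in\mathbb R^2=\mathbb C$ be $\ell^{-D/2}$ times the sum over $b$ of the two components of $\tau$ coupled to $\psi$. The vector $\xi\in\mathbb R^{2k}$ is standard normal and independent of the remaining Gaussian modes. We fix those modes and all other disorder. Then $G=\nabla_\xi F$.

Each $\chi_b$ changes by at most $1/\ell$ across a bond, and does so on at most $D(3\ell)^D$ bonds. At most $2^D$ of these functions change across any one bond. Thus

$$J\sum_{\langle xy\rangle}(\alpha_x-\alpha_y)^2\le K|\theta|^2.$$

The second derivative of $(O_x\mathbf n_x)\cdot(O_y\mathbf n_y)$ with respect to $\alpha_x-\alpha_y$ is at least $-1$. So $-H+K|\theta|^2/2$ is jointly convex in $(\theta,\xi)$ for every spin configuration. By Hölder's inequality, $F+K|\theta|^2/2$ is jointly convex as well.

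The difficulty is that a small twist may switch the system to another state, so that $G$ depends on $\theta$ very irregularly. We avoid this with Minty's parametrization of a monotone map [12]. Put

$$W=4Kk^2,\qquad r=\sqrt{6k},\qquad\kappa=rW/g,$$

$$v=(v_1,v_2)=(\theta/\sqrt k,\ \xi/\kappa)\in\mathbb R^{3k},\qquad\zeta(v)=v+\nabla_vF/W.$$

The condition on $g$ says that $\kappa r\le1/(2k)$. The function $F/W+|v_1|^2/(8k)$ is convex. Hence $\zeta$ is the gradient of a smooth uniformly convex function, and is a bijection of $\mathbb R^{3k}$. Expand the square, use this convexity on the cross term, and note that $\nabla_{v_2}F/W=rG/g$. The result is

$$|\zeta(v)-\zeta(v')|^2\ge\Big(1-\frac1{2k}\Big)|v_1-v_1'|^2+|v_2-v_2'|^2+\frac{r^2}{g^2}|G(v)-G(v')|^2.\tag{17}$$

So $G$ is a Lipschitz function of $\zeta$, even where it changes abruptly with $\theta$.

Choose $v_1$ uniformly in $[-M,M]^k$, independently of the disorder, and let $w(v)$ be the resulting density of $v$. Let $\mathcal E$ be the set of $v$ for which

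$$\max_b|G_b|\le g,\qquad{\rm Re}\sum_be^{i\theta_b}G_b\ge ug\sqrt k.$$

By Eq. (16), for every $M$ the probability in Eq. (15) is the average of $\int_{\mathcal E}w\,dv$ over the fixed modes. Let $\varphi$ be the standard normal density on $\mathbb R^{3k}$. By Markov's inequality it gives mass at least $1/2$ to the ball of radius $r$. Therefore

$$\int_{\mathcal E}w\,dv\le2\int dz\int_{\mathcal E_z}w(v)\,\varphi(\zeta(v)-z)\,dv,\qquad\mathcal E_z=\{v\in\mathcal E:|\zeta(v)-z|\le r\}.\tag{18}$$

First we bound $w$ on $\mathcal E_z$ by a function of $z=(z_1,z_2)$ alone. Since $\zeta_2=\xi/\kappa+rG/g$ and $|G|\le g\sqrt k$,

$$|\xi-\kappa z_2|\le\kappa r(1+\sqrt k)\le k^{-1/2}.$$

It follows that $|\xi|^2\ge(1-\frac1{2k})|\kappa z_2|^2-2$. Also, $\nabla_\theta F$ is bounded uniformly in $\theta$ and in the disorder. Hence $z_1\in[-M-M_0,M+M_0]^k$, with a nonrandom $M_0$ independent of $M$. These two facts give $w(v)\le\tilde w(z)$ on $\mathcal E_z$, where

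$$\int\tilde w\,dz=e\Big(1-\frac1{2k}\Big)^{-k}\Big(1+\frac{M_0}M\Big)^k\le2e\Big(1+\frac{M_0}M\Big)^k.\tag{19}$$

Next fix $z$ with $\mathcal E_z$ nonempty, and set $v'=\zeta^{-1}(z)$ and $G'=G(v')$. By Eq. (17), $|G(v)-G'|\le g$ on $\mathcal E_z$. Consequently $|G'|\le2g\sqrt k$, and every $v\in\mathcal E_z$ satisfies

$${\rm Re}\sum_be^{i\theta_b}G'_b\ge(u-1)g\sqrt k.\tag{20}$$

The vector $G'$ here does not depend on $v$.

Again by Eq. (17), $\varphi(\zeta(v)-z)$ is at most $(1-\frac1{2k})^{-k/2}\le\sqrt2$ times a normal density centered at $v'$. Under that density the $\theta_b$ are independent and have variance at least $k$. The left side of Eq. (20) is then a sum of independent terms bounded by $|G'_b|$. Its mean is at most $e^{-k/2}\sqrt k\,|G'|\le2g\sqrt k$. By Hoeffding's inequality [13], such a sum exceeds its mean by $y\ge0$ with probability at most $\exp(-y^2/2|G'|^2)$. Thus

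$$\int_{\mathcal E_z}\varphi(\zeta(v)-z)\,dv\le\sqrt2\,e^{-(u-3)^2/8}.$$

Insert this and Eq. (19) into Eq. (18), and let $M\to\infty$. Since $4\sqrt2\,e<16$, Eq. (15) follows.

We now iterate over scales. Let $P(t)$ be the largest value of ${\rm Prob}(|\langle\psi_{B'}\rangle|>t\mu_{L'})$ over all dyadic subcubes $B'$ of $B$, including $B$, where $L'$ is the side of $B'$. Since $|\psi|\le1$, we have $P(t)=0$ for $t\ge L^s$.

Take $t\ge t_0(D,s)$ with $t_0$ large, and let $q$ be the largest power of two not exceeding $t^{1/(5D)}$. Only cubes with $t\mu_{L'}<1$ contribute to $P(t)$. For these $L'>tL_c$, so $\ell=L'/q\ge L_c$. Divide $B'$ into $q^D$ cubes of side $\ell$. They form $2^D$ families of $k=(q/2)^D$ cubes, each on a grid of period $2\ell$. Apply Eq. (15) to each family with

$$g=2t\mu_\ell A\ell^{D/2},\qquad u=q^{D/2-s}/12.$$

These choices are admissible. Indeed, $\ell\ge L_c$ and $s\le(4-D)/2$ give $\mu_\ell\ge(J/A)\ell^{D/2-2}$. For large $t$ we then have

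$$g/K\ge2t/(D\,6^D)\ge48\,t^{4/5}\ge48k^4.$$

Moreover $s<D/2$, so $u$ grows as a positive power of $t$.

Suppose that every small cube has $|\langle\psi_b\rangle|\le2t\mu_\ell$, and that every family has $|\sum G_b|\le2ug\sqrt k$. Then

$$|\langle\psi_{B'}\rangle|\le\frac{4ut\mu_\ell}{\sqrt k}=\frac{2^{D/2}}3\,t\mu_{L'}<t\mu_{L'}.$$

A union bound over the ways in which these suppositions can fail gives, for some $c>0$,

$$P(t)\le q^DP(2t)+64\cdot2^De^{-(u-3)^2/8}\le tP(2t)+\exp(-2t^c).$$

The iteration terminates, because $P$ eventually vanishes. It yields

$$P(t)\le\sum_{j\ge0}t^j\,2^{j(j-1)/2}\exp[-2(2^jt)^c]\le C\exp(-t^c).$$

Enlarging $C$ covers $t<t_0$. This proves Eq. (14).

The first consequence concerns the correlation function. Equation (14) gives $\mathbb E|\langle Y_B\rangle|^2\le C\mu_L^2$. For the thermal fluctuations we integrate by parts in $\tau_B=L^{-D/2}\sum_{x\in B}\tau_x$, as in Ref. [14]:

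$$\frac{AL^{D/2}}T\,\mathbb E\big\langle|Y_B-\langle Y_B\rangle|^2\big\rangle=\mathbb E[\tau_B\cdot\langle Y_B\rangle]\le C\mu_L.$$

Hence

$$\frac1{L^{2D}}\sum_{x,y\in B}\mathbb E\langle Y(\mathbf n_x)\cdot Y(\mathbf n_y)\rangle\le C\Big(\frac{L_c}L\Big)^{2s}+\frac{CT}{AL^{D/2}}\Big(\frac{L_c}L\Big)^s.\tag{21}$$

The second term is the smaller one at large $L$. If the correlation function of $Y$ behaves as $|x-y|^{-\eta_Y}$, in any phase or at any critical point, then

$$\eta_Y\ge1\quad(D=3),\qquad\eta_Y\ge2\quad(D=2).\tag{22}$$

The second consequence concerns a uniform field. Add $-h\cdot\sum_xY(\mathbf n_x)$ to Eq. (1), with $0<|h|\le3^{-D/2}A$, on a torus of side at least $(A/|h|)^{2/D}$. Let $L$ be the largest power of two with $|h|^2(3L)^D\le A^2$. If the field is switched off in $B^+$ only, Eq. (14) applies. Switching it back on shifts $\tau_x$ by $h/A$ in $B^+$. The ratio of the shifted to the original disorder density has second moment $\exp(|h|^2|B^+|/A^2)\le e$. Translation invariance and the Cauchy inequality give

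$$|\mathbb E\langle Y(\mathbf n_x)\rangle_h|\le C\mu_L\le CL_c^s\,(|h|/A)^{2s/D}.\tag{23}$$

For the three-dimensional RF model with $A\le J$, the magnetization is therefore at most $C(J^3|h|/A^4)^{1/3}$. A susceptibility $\chi\sim h^{-\gamma}$ must have $\gamma\le2/3$. In two dimensions no power-law divergence is possible.

The third consequence concerns a cube $\Omega$ of side $L$ with arbitrary fixed boundary spins, which may depend on the disorder. Here we let $C$ depend on $J$ and $A$. Convexity of $F$ in $h$, followed by a change to periodic boundary conditions, gives

$$L^D\,h\cdot\langle Y_\Omega\rangle\le F_{\rm per}(h)-F_{\rm per}(0)+CL^{D-1}.$$

By convexity and Eq. (23), the difference on the right has mean at most $CL^D|h|^{1+2s/D}$. By the Gaussian Poincaré inequality, its standard deviation is at most $2AL^{D/2}$. Take $|h|=L^{-D/(D+2s)}$, with both signs along each coordinate direction. We obtain

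$$\mathbb E\sup_{\rm boundary}|\langle Y_\Omega\rangle|\le CL^{-2s/(D+2s)}.\tag{24}$$

The exponent in Eq. (24) is $1/4$ in three dimensions and arbitrarily close to $1/2$ in two, which improves the uniform bounds of Ref. [10]. In the bulk, Eq. (14) extends the Imry-Ma rate from the disorder average to all moments. If the predicted Bragg glass exists, there is little room for a better bound that holds for all $N$ in three dimensions. For the RF XY model the variational method gives $\eta=1$, and the one-loop RG gives $\pi^2/9\approx1.10$ [3]. In two dimensions, Ref. [6] expected QLRO to be absent for all $N$. Equations (21) and (23) confirm this for $Y$, in the sense that its block-summed correlations and its response $\langle Y\rangle/h$ cannot diverge as any power.

Two limitations should be stated. The rigorous results bound correlations from above, so they do not decide whether QLRO survives at $D=3$. Also, in the RA model they concern the quadrupolar field $\mathbf n\otimes\mathbf n-\mathbb 1/N$, whose one-loop exponent at $N=3$ is $3\eta$. For the vector magnetization of that model we have only the one-loop result (13).

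In conclusion, at one loop in $4-\epsilon$ dimensions, QLRO in the RA Heisenberg model is a property of the whole weak-disorder flow, and it extends to every isotropic order parameter space with $\lambda\ge4\rho$. In three dimensions, at any temperature and any nonzero disorder, the block-averaged correlations of the order parameter coupled to the disorder decay at least as the inverse distance.
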